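\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\UReg}{UReg}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Which Powers of a Nilpotent Element are Unit-Regular?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the possibilities for the set of regular powers and the set of unit-regular powers of a nilpotent ring element. In particular, a single non-regular power, in any position, can stop a regular nilpotent element from being unit-regular. For the universal regular element $x$ with $x^n=0$, the scalar matrix $xI_j$ is unit-regular exactly when $j\ge n-1$. We also answer a question of Nielsen and \v{S}ter: an element with cube zero can have a strongly $\pi$-regular inner inverse without being unit-regular.
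\end{abstract}

\maketitle

A nilpotent matrix over a field has a Jordan form, which displays an isomorphism between its kernel and cokernel. For a (von Neumann) regular element of a general ring, having such an isomorphism is the same as being unit-regular. It is natural to ask how much unit-regularity nilpotence still provides when there is no Jordan form.

Ara \cite[Theorem 2]{A} proved that regular nilpotent elements of exchange rings are unit-regular. In an arbitrary ring, the same conclusion holds for a nilpotent element all of whose powers are regular, by Beidar, O'Meara and Raphael \cite[Theorem 3.6]{BOR}. Khurana \cite{K} gave short proofs of both facts, and pointed out that the second can also be obtained from an argument of Goodearl and Menal. In the other direction, Ara and O'Meara \cite[Theorem 2.1]{AO} showed that $x$ is not unit-regular in the case $n=3$ of the algebra
\[
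 S_n \ =\ F\langle x,q \mid x^n=0,\ xqx=x,\ qxq=q\rangle
\]
over a field $F$. Nielsen and \v{S}ter \cite{NS} found an isomorphic example independently. They also proved that a nilpotent element with a nilpotent inner inverse is unit-regular, and left open whether a strongly $\pi$-regular inner inverse is enough (see Proposition 3.21 in the arXiv version of \cite{NS} and the comment following it).

That example exhibits one pattern of behaviour among the powers of a nilpotent element. Our main result, Theorem \ref{T:main}, lists all the patterns. There are just two reasons for a regular power $x^j$ of a nilpotent element to be forced to be unit-regular. One is that $x$ has no run of $j$ consecutive non-regular powers. The other is that one can walk from $0$ to $j$, inside the interval $[0,j]$, by forward and backward steps whose lengths are exponents of unit-regular powers. For instance, the walk $0,4,1,5$ shows that if $x^3$ and $x^4$ are unit-regular and $x^5$ is regular, then $x^5$ is unit-regular. Every pattern obeying the two rules occurs, over every field.

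The unit-regularity theorem of \cite{BOR} is the first rule for $j=1$, and the theorem of \cite{AO} amounts to the smallest pattern in which the regular and unit-regular powers differ. For walks with forward steps only, the second rule follows from the Chen--Nicholson theorem on products of elements of stable range one; see Theorem 2.8 and Section 4 of \cite{KL}. We deduce that none of the regularity hypotheses in \cite{BOR} can be omitted (Corollary \ref{C:onepower}), and that $xI_j\in M_j(S_n)$ is unit-regular if and only if $j\ge n-1$ (Corollary \ref{C:matrix}). In Section 3 we answer the Nielsen--\v{S}ter question negatively, at the least possible index of nilpotence.

The main difficulty is to prove that matrices of arbitrarily large size fail to be unit-regular. We use a universal pair of projective modules $K,C$ whose Laurent series modules are isomorphic, and we construct an additive invariant that tells small direct sums of copies of $K$ and $C$ apart. Some of the ingredients are borrowed. The rings come from Bergman's universal constructions \cite{B1,B2}. Lemma \ref{L:moves} is a form of Cohn's weak algorithm \cite{C}; Dimitroglou Rizell \cite{D} has previously used that algorithm with a degree function which is strictly lowered by a differential. Our linear bases are modelled on the twisted complexes of Koszul duality, and the passage from Laurent series to nilpotent endomorphisms is familiar from the fundamental theorem of algebraic $K$-theory.

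\section{Preliminaries}

Rings are associative with identity, modules are right modules, $F$ is an arbitrary field, and $\mathbb N=\{1,2,\dots\}$. An element $x$ is \textbf{regular} if $xqx=x$ for some $q$, called an \textbf{inner inverse}. Replacing $q$ by $qxq$, one can then arrange $qxq=q$ as well. If some inner inverse is a unit, $x$ is \textbf{unit-regular}. We use the following standard criterion without comment (see Lemma 1.1 of \cite{NS}). An endomorphism $x$ of a module $M$ is regular in $\End(M)$ if and only if its kernel and image are direct summands, and it is unit-regular if and only if, in addition, $\ker x\cong\coker x$. An element of a ring $R$ is viewed as an endomorphism of $R_R$.

Let $\V(R)$ be the monoid of isomorphism classes of finitely generated projective $R$-modules. We need the following theorem of Bergman \cite[Theorem 5.2]{B1}.

\begin{theorem}[Bergman]\label{T:Bergman}
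Let $P,Q$ be nonzero finitely generated projective modules over an $F$-algebra $R$, and let $R'$ be obtained from $R$ by universally adjoining an isomorphism between $P$ and $Q$. Then extension of scalars identifies $\V(R')$ with the quotient of $\V(R)$ by the relation $[P]=[Q]$.
\end{theorem}

Fix an integer $w\ge2$. Let $U$ be the $F$-algebra with generators $\gamma_0,\gamma_1,\dots$ and relations
\begin{equation}\label{E:rel}
 \sum_{i=0}^m\gamma_{m-i}\gamma_i \ =\ \delta_{m,w}\qquad(m\ge0).
\end{equation}
These say that $\gamma(t)=\sum_{m\ge0}\gamma_mt^m$ satisfies $\gamma(t)^2=t^w$, where $t$ is a central variable. In particular $\gamma_0^2=0$. We grade $U$ by $\mathbb Z/2$, with every $\gamma_m$ odd. Let $A$ be the subalgebra generated by $\gamma_1,\gamma_2,\dots$.

Give $\gamma_0$ weight $1$, and $\gamma_m$ weight $m^2$ for $m\ge1$. Order words by total weight, and break ties lexicographically from the left, with $\gamma_0<\gamma_1<\cdots$. This is a well-ordering compatible with multiplication.

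\begin{proposition}\label{P:normal}
The algebra $A$ is free on $\gamma_1,\gamma_2,\dots$, and $\{\gamma_0,1\}$ is a basis of $U$ as a right $A$-module. For every word $a$ in the generators of $A$,
\begin{equation}\label{E:commute}
 a\gamma_0 \ =\ \pm\gamma_0a+(\text{a combination of words of $A$ smaller than $a$}).
\end{equation}
Moreover, if $y\in U$ and $y\gamma_0=0$, then $y\in U\gamma_0$.
\end{proposition}

\begin{proof}
Put $\bar\gamma=\gamma(t)-\gamma_0$. The relations are the reduction rules $\gamma_0^2\to0$ and, coefficient by coefficient,
$\bar\gamma\gamma_0\to t^w-\gamma_0\bar\gamma-\bar\gamma^2$.
They replace words by smaller words. The only ambiguities are $\gamma_0^3$, which is trivially resolvable, and the coefficients of $\bar\gamma\gamma_0\gamma_0$. The latter reduces on the one hand to $0$, and on the other to $t^w\gamma_0-\gamma_0\bar\gamma\gamma_0-\bar\gamma^2\gamma_0$. This also reduces to $0$, since $\gamma_0\bar\gamma\gamma_0$ reduces to $t^w\gamma_0-\gamma_0\bar\gamma^2$ and $\bar\gamma^2\gamma_0$ reduces to $\gamma_0\bar\gamma^2$. By the Diamond Lemma \cite{B2}, the words having $\gamma_0$ at most in the first position form an $F$-basis of $U$. This proves the first sentence, and (\ref{E:commute}) follows from the reduction rules by induction on the number of letters in $a$.

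The relations are invariant under reversal of words, so $\{\gamma_0,1\}$ is also a left $A$-basis. If $y=r+r'\gamma_0$ with $r,r'\in A$, then $y\gamma_0=r\gamma_0$ vanishes only when $r=0$.
\end{proof}

Let $K$ be the graded module $U_U$, and let $C$ be $U_U$ with the parities interchanged. Let $\mathcal P$ be the category of graded direct summands of finite direct sums of copies of $K$ and $C$, with parity-preserving homomorphisms. We identify $\mathcal P$ with the category of finitely generated projective modules over the $F$-algebra
\[
 W \ =\ \End_{\mathcal P}(K\oplus C).
\]
Left multiplication by $\gamma_m$ gives morphisms $K\to C$ and $C\to K$. So $\gamma(t)$ gives power series of morphisms in both directions, and both composites equal $t^w$. This remains true after any extension of scalars, and we keep the names $K,C,\gamma(t)$ for the extended objects.

Let $X$ be a graded $U$-module. A \textbf{triangular basis} of $X$ is a finite ordered $A$-basis $b_1,\dots,b_r$ of homogeneous elements such that $b_k\gamma_0\in X_{k-1}$ for all $k$, where $X_k=b_1A+\dots+b_kA$. By (\ref{E:commute}) the $X_k$ are $U$-submodules. They form the \textbf{flag} of the basis.

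Relative to a triangular basis, the \textbf{monomials} are the elements $b_ia$, with $a$ a word of $A$. We well-order them by comparing first $i$ and then $a$, and write $\lead(y)$ for the largest monomial occurring in $y\neq0$. Taking $\lead(0)$ to be smaller than every monomial, we get from (\ref{E:commute}) that
\begin{equation}\label{E:lower}
 \lead(y\gamma_0)<\lead(y)\qquad(y\ne0).
\end{equation}
A monomial $\mu$ is a \emph{prefix} of each monomial $\mu a$, including $\mu$ itself. Call a family of nonzero elements $y_i$ \textbf{prefix-free} if $\lead(y_i)$ is never a prefix of $\lead(y_k)$ for $i\ne k$. For nonzero $r_i\in A$, the monomials $\lead(y_ir_i)=\lead(y_i)\lead(r_i)$ are then distinct. Hence
\begin{equation}\label{E:max}
 \lead\Big(\sum y_ir_i\Big)=\max_i\ \lead(y_i)\lead(r_i),
\end{equation}
and in particular the $y_i$ are $A$-independent.

\begin{lemma}\label{L:moves}
Every $X\in\mathcal P$ has a triangular basis. One can pass from any triangular basis of $X$ to any other by finitely many moves of the following kinds:
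\begin{enumerate}
\item replace a triangular basis by another with the same flag;
\item interchange $b_{k-1}$ and $b_k$, provided that $b_k\gamma_0\in X_{k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X$ as a summand of a finite direct sum $Y$ of copies of $K$ and $C$. Listing $\gamma_0,1$ in each copy gives a triangular basis of $Y$. Among the leading monomials of nonzero elements of $X$, take those having no other one as a prefix, and for each choose a homogeneous element of $X$ with that leading monomial. The chosen family is prefix-free, and it spans $X$ over $A$ by induction on leading monomials. So it is an $A$-basis, and it is finite because $X$ is finitely generated over $A$. When listed by increasing leading monomials, it is triangular by (\ref{E:lower}) and (\ref{E:max}).

Now take two triangular bases of $X$, and compute monomials relative to the second, say $c_1,c_2,\dots$. Among the bases reachable from the first, choose $b_1,\dots,b_r$ with the sequence $(\lead(b_1),\dots,\lead(b_r))$ lexicographically least. We claim that this basis is prefix-free, with increasing leading monomials.

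Suppose this is so for $b_1,\dots,b_{k-1}$. If $\lead(b_k)=\lead(b_i)a$ with $i<k$, then subtracting a scalar multiple of $b_ia$ from $b_k$ is a move of kind (1) that contradicts minimality. If $\lead(b_k)<\lead(b_{k-1})$, then (\ref{E:lower}) and (\ref{E:max}) show that the expression for $b_k\gamma_0$ in terms of $b_1,\dots,b_{k-1}$ does not involve $b_{k-1}$. A move of kind (2) then contradicts minimality. So the claim holds for $b_1,\dots,b_k$, and hence for the whole basis.

By (\ref{E:max}), every $c_i$ is one of the $\lead(b_k)$. Since every monomial has some $c_i$ as a prefix, there are no other $\lead(b_k)$. Thus $\lead(b_k)=c_k$ for all $k$, and the two flags coincide.
\end{proof}

Let $V=V_0\oplus V_1$ be the $F$-span of a triangular basis, split according to parity. The \textbf{length} of a monomial $b_ia$ is the number of letters in $a$, and the length of an element is the greatest length of a monomial occurring in it. We call the basis \textbf{linear} if all elements of $V\gamma_0$ have length at most $1$. In that case
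\[
 v\gamma_0 \ =\ \partial v-\sum_{m\ge1}(\tau_mv)\gamma_m\qquad(v\in V)
\]
for unique $F$-linear maps $\partial,\tau_m\colon V\to V$. They are strictly triangular, $\partial$ reverses parity, and the $\tau_m$ preserve it. Put $\tau=\tau_1$ and
\[
 [v,u] \ =\ v+\sum_{m\ge1}(\tau^{m-1}u)\gamma_m\qquad(v,u\in V).
\]
The sum is finite because $\tau$ is nilpotent.

\begin{lemma}\label{L:linear}
Let $X$ be a graded $U$-module with a linear basis.
\begin{enumerate}
\item If $y\in X$ and $y\gamma_0$ has length at most $1$, then $y=[v,u]+z\gamma_0$ for some $v,u\in V$ and $z\in X$. If $y$ is homogeneous, we can take $v$ of the same parity as $y$, and $u,z$ of the opposite parity.
\item We have $\partial\tau=\tau\partial$, $\ \partial^2=\tau^w$, and
\begin{align}
 \sum_{m\ge0}(\tau^mv)\gamma_m \ &=\ \partial v,\label{E:structure}\\
 [v,u]\gamma_0 \ &=\ [\partial v+\tau^{w-1}u,\ -\tau v-\partial u].\label{E:bracket}
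\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Each $y\in X$ is uniquely $v+\sum_{m\ge1}y_m\gamma_m$ with $v\in V$ and $y_m\in X$. By (\ref{E:rel}),
\begin{equation}\label{E:expand}
 y\gamma_0 \ =\ v\gamma_0+y_w-\sum_{i\ge1}\Big(\sum_{m\ge i}y_m\gamma_{m-i}\Big)\gamma_i .
\end{equation}
It follows by induction that multiplication by $\gamma_0$ raises length by at most $1$.

(1) Suppose first that $y$ has length $\ell\ge2$. Write $y_1=v'+\sum_{m\ge1}z_m\gamma_m$ with $v'\in V$, and put $z=\sum_{m\ge1}z_m\gamma_{m+1}$. The $z_m$ have length at most $\ell-2$, so $z\gamma_0$ has length at most $\ell$. By (\ref{E:expand}),
\[
 z\gamma_0\ \in\ z_{w-1}-(y_1-v')\gamma_1+\sum_{i\ge2}X\gamma_i .
\]
Replacing $y$ by $y+z\gamma_0$, which does not change $y\gamma_0$, we may therefore assume that $y_1$ has length at most $\ell-2$. Now the monomials of length $\ell+1$ in (\ref{E:expand}) that end in $\gamma_1$ all come from $-\sum_{m\ge2}y_m\gamma_{m-1}\gamma_1$, where no cancellation is possible. As $y\gamma_0$ has no such monomials, every $y_m$ has length at most $\ell-2$. So the new $y$ has length less than $\ell$.

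Repeating this, we may assume that all the $y_m$ lie in $V$. The coefficient of $\gamma_1\gamma_i$ in (\ref{E:expand}) is then $\tau y_i-y_{i+1}$, and it must vanish. Thus $y=[v,y_1]$. For the statement on parity, take homogeneous components.

(2) The last paragraph applies to $y=v\gamma_0$, and shows that $\tau_m=\tau^m$. This is (\ref{E:structure}). From (\ref{E:structure}) and (\ref{E:expand}) we get
\[
 [v,u]\gamma_0=\partial v+\tau^{w-1}u-\sum_{i\ge1}(\tau^iv+\partial\tau^{i-1}u)\gamma_i .
\]
Applying this to $v\gamma_0=[\partial v,-\tau v]$, which is killed by $\gamma_0$, gives $\partial^2=\tau^w$ and $\tau\partial=\partial\tau$. Now (\ref{E:bracket}) follows.
\end{proof}

Any triangular basis can be \textbf{linearised} without changing its flag. Indeed, suppose $b_1,\dots,b_{k-1}$ is already a linear basis of $X_{k-1}$. Lemma \ref{L:linear}(1), applied in $X_{k-1}$, gives $b_k\gamma_0=[v,u]+z\gamma_0$ with $z\in X_{k-1}$ of the same parity as $b_k$. We replace $b_k$ by $b_k-z$ and continue.

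\section{Main result}

For a ring element $x$, put
\[
 \Reg(x)=\{j\in\mathbb N: x^j\text{ is regular}\},\qquad
 \UReg(x)=\{j\in\mathbb N: x^j\text{ is unit-regular}\}.
\]
For a cofinite set $I\subseteq\mathbb N$, let $g(I)$ be the largest number of consecutive positive integers lying outside $I$, so that $g(\mathbb N)=0$. For $J\subseteq\mathbb N$, a \textbf{$J$-walk to $j$} is a sequence of integers $0=s_0,s_1,\dots,s_r=j$ in the interval $[0,j]$ with $|s_k-s_{k-1}|\in J$ for all $k\ge 1$.

\begin{theorem}\label{T:main}
Let $n\in\mathbb N$ and $J\subseteq I\subseteq\mathbb N$, where $I$ contains all integers $\ge n$. There is a ring with a nilpotent element $x$ of index $n$ such that $\Reg(x)=I$ and $\UReg(x)=J$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] if $j\in I$ and $j>g(I)$, then $j\in J$;
\item[(b)] if $j\in I$ and there is a $J$-walk to $j$, then $j\in J$.
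\end{enumerate}
When they hold, the ring can be taken to be an algebra over any given field $F$.
\end{theorem}

The first two lemmas show that the conditions are necessary.

\begin{lemma}\label{L:gap}
Let $x\in R$ be nilpotent and $I=\Reg(x)$. If $j\in I$ and $j>g(I)$, then $x^j$ is unit-regular.
\end{lemma}

\begin{proof}
For $i\in I$ with $i\ge j$, the module $M_i=R/x^iR$ is projective. Left multiplication by $x^j$ on $M_i$ has the projective cokernel $M_j$, so its kernel $N_i$ is projective too. We have $N_j=\coker x^j$, and $N_i=\ker x^j$ for large $i$. It is therefore enough to show that $N_i\cong N_{i'}$, where $i'$ is the next member of $I$ after $i$.

The kernel $B=x^iR/x^{i'}R$ of $M_{i'}\to M_i$ is projective. It is killed by $x^j$, since $i'-i\le g(I)+1\le j$. Apply the snake lemma to multiplication by $x^j$ on $0\to B\to M_{i'}\to M_i\to0$. The map between the last two cokernels is the identity of $M_j$, so we get an exact sequence
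\[
 0\to B\to N_{i'}\to N_i\to B\to0 .
\]
Let $Z$ be the image of the middle map. Then $N_i\cong Z\oplus B$. Hence $Z$ is projective, and $N_{i'}\cong B\oplus Z$.
\end{proof}

\begin{lemma}\label{L:walk}
Let $x\in R$ and $J=\UReg(x)$. If $x^j$ is regular and there is a $J$-walk to $j$, then $x^j$ is unit-regular.
\end{lemma}

\begin{proof}
Write $R=\ker x^j\oplus P$, and let $P_s=x^sP$ for $0\le s\le j$. Since $x^j\colon P\to R$ is a split injection, so is each $x^s\colon P\to R$. We have $R/P_0\cong\ker x^j$ and $R/P_j=\coker x^j$. So it suffices to prove that $R/P_s\cong R/P_{s+d}$ whenever $d\in J$ and $0\le s\le j-d$.

Write $x^d=ue$ with $u$ a unit and $e$ an idempotent. Then $e$ maps $P_s$ isomorphically onto the summand $eP_s=u^{-1}P_{s+d}$. Choose $f\colon R\to P_s$ such that $fe$ is the identity on $P_s$. As $e^2=e$, the map $fe\colon R\to P_s$ restricts to an isomorphism on both $P_s$ and $eP_s$. Hence both are complements of $\ker(fe)$, and
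$R/P_s\cong R/eP_s\cong R/P_{s+d}$.
\end{proof}

For sufficiency we return to the category $\mathcal P$. Say that $X\in\mathcal P$ is \textbf{small} if the span $V$ of a triangular basis satisfies $\dim V_0<w$ and $\dim V_1<w$. This does not depend on the basis, since $V\cong X/\sum_{m\ge1}X\gamma_m$ as graded spaces. The next lemma is the heart of the proof.

\begin{lemma}\label{L:invariant}
Let $X\in\mathcal P$ be small. For a linear basis of $X$, put $\rho_i=\rank(\partial|_{V_i})$ for $i=0,1$. Then
\begin{equation}\label{E:ranks}
 \rho_0+\rho_1=\dim V_0=\dim V_1,
\end{equation}
and the pair $(\rho_0,\rho_1)$ is independent of the linear basis.
\end{lemma}

\begin{proof}
Since $\tau$ is nilpotent and preserves parity, smallness gives $\tau^{w-1}=0$. Hence $\partial^2=0$. Suppose that $\ker\partial/\im\partial\neq0$. Then $\tau$ kills a nonzero element of this space, so there are $v,u\in V$ with $\partial v=0$, $v\notin\im\partial$ and $\tau v=-\partial u$. By (\ref{E:bracket}), $[v,u]\gamma_0=0$. The last assertion of Proposition \ref{P:normal} passes to all objects of $\mathcal P$, so $[v,u]=y\gamma_0$ for some $y\in X$. By Lemma \ref{L:linear}(1) we can take $y=[v',u']$. But then (\ref{E:bracket}) gives $v=\partial v'$, a contradiction. Thus $\ker\partial=\im\partial$, which proves (\ref{E:ranks}).

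Next let $(e_i)$ and $(e_i')$ be linear bases with the same flag, and suppose that $e_i=e_i'$ for $i<k$. We shall change $(e_i)$ into a linear basis with the same flag and the same pair $(\rho_0,\rho_1)$ that agrees with $(e_i')$ for $i\le k$. By induction, this will show that the pair depends only on the flag.

Let $V'$ be the span of $e_1,\dots,e_{k-1}$. The units of $A$ are scalars, so $e_k'=ce_k+y$ with $0\ne c\in F$ and $y\in X_{k-1}$. Both $e_k\gamma_0$ and $e_k'\gamma_0$ lie in $V'+\sum_{m\ge1}V'\gamma_m$, and hence so does $y\gamma_0$. Lemma \ref{L:linear}(1) gives $y=[v,u]+z\gamma_0$ with $v,u\in V'$ and $z\in X_{k-1}$, where $v$ has the parity of $e_k$ and $u,z$ have the opposite parity. Replacing $e_k$ by $ce_k+v$ changes neither $V$ nor $\partial$, so we may assume that
\[
 e_k'=e_k+[0,u]+z\gamma_0 .
\]

Let $V''$ be the span of the $e_i$ with $i\ge k$, and let $\sigma$ and $D$ be the maps induced by $\tau$ and $\partial$ on $V''\cong V/V'$. Then $D\sigma=\sigma D$, $D^2=\sigma^w$ and $\sigma e_k=De_k=0$. Let $\kappa\colon V''\to V'$ and $h\colon V''\to X_{k-1}$ be the $F$-linear maps that send $e_k$ to $u$ and $z$ respectively, and kill the other $e_i$. Put $\kappa_0=0$ and $\kappa_l=\sum_{i=0}^{l-1}\tau^i\kappa\sigma^{l-1-i}$, so that
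\begin{equation}\label{E:kappa}
 \kappa_{l+m}=\kappa_l\sigma^m+\tau^l\kappa_m\qquad(l,m\ge0).
\end{equation}
Define parity-preserving maps $\theta_1,\theta_2\colon V''\to X_{k-1}$ by the finite sums
\[
 \theta_1(\xi)=\sum_{l\ge1}(\kappa_l\xi)\gamma_l,\qquad
 \theta_2(\xi)=h(D\xi)+\sum_{l\ge0}h(\sigma^l\xi)\gamma_l .
\]
Using (\ref{E:rel}), (\ref{E:structure}) and (\ref{E:kappa}), we find
\begin{align*}
 \sum_{m\ge0}\theta_1(\sigma^m\xi)\gamma_m
 &=\sum_{l,m\ge0}(\kappa_{l+m}\xi-\tau^l\kappa_m\xi)\gamma_l\gamma_m
 =\kappa_w\xi-\sum_{m\ge1}(\partial\kappa_m\xi)\gamma_m,\\
 \sum_{m\ge0}\theta_2(\sigma^m\xi)\gamma_m
 &=\sum_{m\ge0}h(\sigma^mD\xi)\gamma_m+h(\sigma^w\xi)=\theta_2(D\xi).
\end{align*}
Write $\widetilde\xi=\xi+\theta_1(\xi)+\theta_2(\xi)$ for $\xi\in V''$. Note that $\tau^m\xi-\sigma^m\xi\in V'$ and $\theta_1(D\xi)\in\sum_{m\ge1}V'\gamma_m$. So the last two formulas and (\ref{E:structure}) give
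\begin{equation}\label{E:new}
 \sum_{m\ge0}\widetilde{\sigma^m\xi}\,\gamma_m
 \ \in\ \widetilde{D\xi}+(\partial\xi-D\xi)+\kappa_w\xi+\sum_{m\ge1}V'\gamma_m ,
\end{equation}
where $\partial\xi-D\xi$ and $\kappa_w\xi$ lie in $V'$.

Replace $e_i$ by $\widetilde e_i$ for all $i\ge k$. The flag is unchanged, $\widetilde e_k=e_k'$, and the new basis is linear by (\ref{E:new}). The same formula shows that the matrix of the new $\partial$ is the old matrix of $\partial+\kappa_w$, where $\kappa_w$ is extended by zero on $V'$. Now $\kappa$, and hence $\kappa_w$, kills all vectors of parity opposite to that of $e_k$. So one of $\rho_0,\rho_1$ is unchanged. By (\ref{E:ranks}), so is the other.

It remains, by Lemma \ref{L:moves}, to consider a move of kind (2). In that situation $b_{k-1}\gamma_0$ and $b_k\gamma_0$ both lie in $X_{k-2}$. When we linearise the basis, we can therefore correct both $b_{k-1}$ and $b_k$ by elements of $X_{k-2}$. Interchanging the two corrected elements gives a linear basis for the new flag, with the same $V$ and $\partial$.
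\end{proof}

Let $T_w$ be the commutative monoid consisting of an absorbing element $\infty$ and the pairs $(a,b)$ of nonnegative rationals with $a+b<w$. Pairs are added in the usual way, and the result is replaced by $\infty$ if its coordinate sum is at least $w$.

\begin{proposition}\label{P:rho}
There is a monoid homomorphism $\rho\colon\V(W)\to T_w$ with $\rho[K]=(1,0)$ and $\rho[C]=(0,1)$.
\end{proposition}

\begin{proof}
Put $\rho[X]=(\rho_0,\rho_1)$ if $X$ is small, and $\rho[X]=\infty$ otherwise. Concatenating linear bases shows that $\rho[X\oplus Y]=\rho[X]+\rho[Y]$ when $X\oplus Y$ is small. When it is not small, both sides equal $\infty$ by (\ref{E:ranks}). Finally, $\gamma_0,1$ is a linear basis of both $K$ and $C$, with $\partial(1)=\gamma_0$ and $\partial(\gamma_0)=0$. The element $1$ is even in $K$ and odd in $C$.
\end{proof}

We now turn the pair $K,C$ into nilpotent elements.

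\begin{lemma}\label{L:lattice}
Extend scalars along any $F$-algebra homomorphism $W\to\Lambda$, and let $i\ge1$. There is an endomorphism $x$ of a $\Lambda$-module such that $x^{i+w}=0$ and, for $1\le j\le i$, the power $x^j$ is regular with $\ker x^j\cong K^j$ and $\coker x^j\cong C^j$.
\end{lemma}

\begin{proof}
The series $\gamma(t)$ is an isomorphism $K((t))\to C((t))$ of Laurent series modules, with inverse $t^{-w}\gamma(t)$. Put $L=C[[t]]$ and $L'=\gamma(t)K[[t]]$. Then $t^wL\subseteq L'\subseteq L$, and all the $t^aL$ and $t^aL'$ are $\Lambda$-module summands of $C((t))$. Let $x$ be multiplication by $t$ on $M=L/t^iL'$. Clearly $x^{i+w}=0$. For $j\le i$, the kernel and image of $x^j$ are $t^{i-j}L'/t^iL'$ and $t^jL/t^iL'$, which are summands of $M$. The kernel is isomorphic to $K^j$, and the cokernel is $L/t^jL\cong C^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Necessity is given by Lemmas \ref{L:gap} and \ref{L:walk}. Assume (a) and (b). We first find an element $x_0$ of an $F$-algebra with
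\begin{equation}\label{E:x0}
 x_0^n=0,\qquad I\subseteq\Reg(x_0),\qquad I\cap\UReg(x_0)=J .
\end{equation}
If $I=J$, take $x_0=0$. Otherwise, by (a), the set $I$ has a member that is at most $g=g(I)$. Choose a run $i+1,\dots,i+g$ of positive integers outside $I$, and put $w=g+1\ge2$. Then $i+w\le n$. Every $j\in I$ with $j<w$ satisfies $j\le i$, and in particular $i\ge1$.

Form $W$ for this value of $w$. Let $\Lambda$ be obtained from $W$ by successively adjoining universal isomorphisms $K^d\cong C^d$ for the finitely many $d\in J$ with $d<w$. We claim that, for $1\le j<w$,
\[
 K^j\cong C^j\text{ over }\Lambda\quad\Longleftrightarrow\quad\text{there is a $J$-walk to $j$.}
\]
A walk $(s_k)$ gives a chain of isomorphisms between the modules $K^{j-s_k}\oplus C^{s_k}$. Conversely, suppose $K^j\cong C^j$ over $\Lambda$. By Theorem \ref{T:Bergman}, one can pass from $j[K]$ to $j[C]$ in $\V(W)$ by finitely many replacements of $[X]+d[K]$ by $[X]+d[C]$, or vice versa, with $d\in J$ and $d<w$. Apply $\rho$. If the value before a replacement is $(j-s,s)$, then $\rho[X]\neq\infty$, and the value afterwards is $(j-s',s')$ with $s'=s\pm d$ and $0\le s'\le j$. The first value is $(j,0)$ and the last is $(0,j)$. So the second coordinates form a $J$-walk to $j$, which proves the claim.

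Let $x_0$ be the endomorphism given by Lemma \ref{L:lattice} for $\Lambda$ and $i$. Then $x_0^n=0$, and $x_0^j$ is regular for all $j$ outside the chosen run. Let $j\in I$. If $j\ge w$, then $j\in J$ by (a), and $x_0^j$ is unit-regular by Lemma \ref{L:gap}. If $j<w$, then $j\le i$, so $x_0^j$ is unit-regular exactly when there is a $J$-walk to $j$. By (b) this happens exactly when $j\in J$. Thus (\ref{E:x0}) holds.

Next we make the unwanted powers non-regular. Let $E=F[\varepsilon]/(\varepsilon^2)$. For $k\in\mathbb N\setminus I$, let $x_k$ be multiplication by $t$ on the free $E$-module
\[
 M=E[t]/(t^k-\varepsilon t^{k-1}).
\]
For $j<k$, the cokernel of $x_k^j$ is free of rank $j$. So $x_k^j$ is regular, and its kernel is also free of rank $j$, because $E$ is local. Hence $x_k^j$ is unit-regular. On the other hand, $x_k^k=\varepsilon x_k^{k-1}$ is a nonzero member of a nilpotent ideal of $\End_E(M)$, so it is not regular. Finally $x_k^{k+1}=0$, and $k+1\le n$.

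In the direct product of the algebras concerned, let $x$ have as components $x_0$, the $x_k$ for $k\in\mathbb N\setminus I$, and an $n\times n$ nilpotent Jordan block over $F$. Then $x$ has index $n$, $\Reg(x)=I$ and $\UReg(x)=J$.
\end{proof}

The main theorem of \cite{AO} is the case $n=3$ of either of the following corollaries.

\begin{corollary}\label{C:onepower}
Let $2\le k<n$. There is a nilpotent element $x$ of index $n$ in an $F$-algebra such that $x^j$ is regular for every $j\ne k$, but $x$ is not unit-regular.
\end{corollary}

\begin{proof}
Take $I=\mathbb N\setminus\{k\}$ and $J=I\setminus\{1\}$.
\end{proof}

\begin{corollary}\label{C:matrix}
Let $n\ge2$ and $j\ge1$. The scalar matrix $xI_j$ is unit-regular in $M_j(S_n)$ if and only if $j\ge n-1$.
\end{corollary}

\begin{proof}
Suppose $j<n-1$. Take $w=n-1$, $\Lambda=W$ and $i=1$ in Lemma \ref{L:lattice}. The resulting endomorphism is the image of $x$ under a homomorphism defined on $S_n$. If $xI_j$ were unit-regular, we would get $K^j\cong C^j$, contrary to Proposition \ref{P:rho}.

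Conversely, let $j\ge n-1$, and let $x$ be a regular element with $x^n=0$ in any ring $R$. By Lemma \ref{L:gap} we may assume $j\ge2$. Let $p\colon R\to N=\ker x$ be a projection, and define an endomorphism of $R\oplus N^{j-1}$ by
\[
 y(r,a_1,\dots,a_{j-1})=(xr,\,pr,\,a_1,\dots,a_{j-2}).
\]
For $m\ge j-1$ we have
\[
 y^m(r,a_1,\dots,a_{j-1})=f(x^{m-j+1}r),\qquad f(r)=(x^{j-1}r,\,px^{j-2}r,\dots,pr).
\]
The map $r\mapsto(xr,pr)$ is an isomorphism from $R$ onto the summand $xR\oplus N$ of $R\oplus N$. Applying it $j-1$ times in the first coordinate gives $f$, so $f$ is a split injection with cokernel $(R/xR)^{j-1}$. Hence $y^j$ is regular, with kernel $N^j$ and cokernel $(R/xR)^j$. Also $y^{2j}=0$, because $x^{j+1}=0$. By Lemma \ref{L:gap}, a regular element of square zero is unit-regular. Thus $N^j\cong(R/xR)^j$, as required.
\end{proof}

\section{Another application}

An element $q$ of a ring $R$ is \textbf{strongly $\pi$-regular} if $q^k\in q^{k+1}R\cap Rq^{k+1}$ for some $k$. This includes units and nilpotent elements, and an inner inverse of either of those two kinds makes a nilpotent element unit-regular. Proposition \ref{P:rho} lets us settle the general case, left open in \cite{NS}. The index $3$ below is the least possible, by Lemma \ref{L:gap}.

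\begin{theorem}\label{T:pi}
There is an $F$-algebra with elements $x,q$ such that $x^3=0$, $xqx=x$ and $q$ is strongly $\pi$-regular, but $x$ is not unit-regular.
\end{theorem}

The two elements will be induced by multiplication by $t$ and by $s=t^{-1}$. For this we need a polynomial that is well behaved both at $s=0$ and at $t=0$.

\begin{lemma}\label{L:cubic}
There are non-isomorphic modules $K',C'$ over an $F$-algebra, and a polynomial $\varphi(s)$ of degree at most $3$ with coefficients in $\operatorname{Hom}(K',C')$, with the following property. Each of $\varphi(s)$ and $\varphi^*(t)=t^3\varphi(t^{-1})$ has a two-sided Laurent series inverse, in its own variable, with a pole of order at most $2$.
\end{lemma}

\begin{proof}
Take $w=2$. Regard $K$ and $C$ as projective modules over $W\times F$, let $G=0\times F$, and universally adjoin an isomorphism $K\cong G^3$ to obtain an algebra $\Lambda$. By Theorem \ref{T:Bergman}, $\rho$ induces a homomorphism $\V(\Lambda)\to T_2$ with $[G]\mapsto(1/3,0)$. The $\Lambda$-modules
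\[
 K'=K\oplus G^2,\qquad C'=C\oplus G^2
\]
have the values $(5/3,0)$ and $(2/3,1)$, so they are not isomorphic.

Let $\iota_0,\iota_1,\iota_2$ and $\pi_0,\pi_1,\pi_2$ be the injections and projections for $K\cong G^3$. Put
\[
 p=1-s^3,\qquad \nu=\iota_0+s\iota_1+s^2\iota_2,\qquad
 \iota=(\iota_1\ \ \iota_2),\qquad
 \alpha=\begin{pmatrix}\pi_1-s\pi_0\\ \pi_2-s^2\pi_0\end{pmatrix},
\]
so that $\nu\pi_0+\iota\alpha=1_K$. For $\mu\colon K\to C$, consider the palindromic polynomial
\[
 \Pi(s)=\gamma_0+\gamma_1s+\gamma_2s^2+\mu s^3+\gamma_2s^4+\gamma_1s^5+\gamma_0s^6 .
\]
Modulo $p$ we have $\Pi\nu\equiv\sum_{i=0}^2(r_i+\mu\iota_i)s^i$, where the $r_i\colon G\to C$ do not depend on $\mu$. Choose $\mu=-\sum r_i\pi_i$, so that $\Pi\nu\equiv0$. Let $\beta$ be the remainder of $\Pi\iota$ on division by $p$. Then $\Pi\equiv\Pi\iota\alpha\equiv\beta\alpha$, so $\Pi=p\lambda+\beta\alpha$ for a polynomial $\lambda$ of degree at most $3$. Set
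\[
 \varphi=\begin{pmatrix}\lambda&-\beta\\ \alpha&p\end{pmatrix}.
\]

The lower right entries of $\varphi(s)$ and $\varphi^*(t)$ are the invertible power series $1-s^3$ and $t^3-1$. Their Schur complements are $\Pi(s)/(1-s^3)$ and $\Pi(t)/(t^3-1)$. Finally, for some power series $\eta$,
\[
 \Pi(t)=\gamma(t)+t^3\eta(t)=\gamma(t)\big(1+t\gamma(t)\eta(t)\big).
\]
So each of $\varphi$ and $\varphi^*$ equals $\operatorname{diag}(\gamma,1)$, in its own variable, up to invertible power series factors on either side. As $\gamma(t)^{-1}=t^{-2}\gamma(t)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pi}]
Take $K',C',\varphi$ from Lemma \ref{L:cubic}, and let $H=C'((t))$ and $s=t^{-1}$. Then $\varphi=t^{-3}\varphi^*(t)$ is an isomorphism $K'((t))\to H$. Hence
\[
 H=C'[s]\oplus tC'[[t]]=N\oplus L,
\]
where $N=\varphi K'[s]$ and $L=\varphi\, tK'[[t]]=t^{-2}\varphi^*K'[[t]]$. We have
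\[
 N\subseteq C'[s],\qquad C'[[t]]\subseteq L\subseteq t^{-2}C'[[t]].
\]
Put $M=C'[s]\cap L$. It contains $C'$, and the modular law gives
\[
 C'[s]=N\oplus M,\qquad L=M\oplus tC'[[t]].
\]
Let $x\in\End(M)$ be multiplication by $t$ on $L/tC'[[t]]\cong M$, and let $q\in\End(M)$ be multiplication by $s$ on $C'[s]/N\cong M$.

Since $t^3L\subseteq tC'[[t]]$, we have $x^3=0$. If $m\in M$ has constant term $m_0\in C'$, then $t(m-m_0)\in M$. So $xm=t(m-m_0)$ and $qxm=m-m_0$. It follows that $xqx=x$ and $\ker x=C'$. On the other hand, $\coker x\cong L/tL\cong K'$. Thus $x$ is not unit-regular.

Let $\psi$ be a polynomial congruent modulo $s^3$ to the power series $s^2\varphi(s)^{-1}$ in $s$. Both $\varphi\psi$ and $\psi\varphi$ are congruent to $s^2$ modulo $s^3$. The first congruence gives $s^2C'[s]\subseteq N+s^3C'[s]$, so $\im q^2=\im q^3$. If $s^3c=\varphi k$ with $c\in C'[s]$ and $k\in K'[s]$, the second gives $k\in sK'[s]$, whence $s^2c\in N$. So $\ker q^2=\ker q^3$. By Fitting's argument, $M=\ker q^2\oplus\im q^2$ and $q$ is an automorphism of $\im q^2$. Therefore $q$ is strongly $\pi$-regular in $\End(M)$.
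\end{proof}

\end{document}
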